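\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,bm,hyperref}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\be}{\bm{e}}
\newcommand{\p}{\partial}
\newcommand{\abs}[1]{\left\lvert #1 \right\rvert}
\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\allowdisplaybreaks

\begin{document}
\title[Gradient flows with viscoelastic memory]{Convergence of gradient flows with viscoelastic memory and its failure for slowly fading kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By theorems of \L ojasiewicz and Simon, a bounded gradient trajectory of an analytic energy converges to a single equilibrium. We determine the algebraic rate at which memory must fade for this to remain true when the friction is viscoelastic, with an arbitrary completely monotone kernel $k$. If $k(t)=O(1/t)$, and in particular if $k$ is integrable, every bounded solution converges. No regularity of $k$ at infinity is required, and the result applies to the Allen--Cahn and Cahn--Hilliard equations with memory. The exponent is sharp: for each $\alpha<1$, we exhibit a Prony series $k(t)=O(t^{-\alpha})$ and a polynomial energy on $\R^4$ for which a bounded solution has no limit. Thus \L ojasiewicz's theorem is false for general fading memory. Both proofs replace the history of the solution by relaxing memory variables and start from the energy carried by these variables.
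\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Whether a dissipative system comes to rest at a single equilibrium is a basic question about its long-time dynamics. For gradient flows of analytic energies, the answer is positive even if the equilibria form a continuum, by the work of \L ojasiewicz \cite{loj} in finite dimensions and Simon \cite{simon} for PDEs. Their method has been carried over to many equations with memory, including phase-field systems \cite{AF,grasselli}, second order equations with memory damping \cite{CF,zacher}, and equations of fractional order \cite{VZ}. These results need the memory to fade quickly, typically at an exponential rate. The closest to our setting is that of Vergara and Zacher \cite{VZ}, whose model kernel is $t^{-\alpha}e^{-\omega t}$ with $\omega>0$. For kernels with heavy tails there is an existence theory \cite{AN}, and for the Caputo kernel there are decreasing augmented energies \cite{FKW,QTWY}, although the original energy may increase \cite{fritz}. To our knowledge, it has remained open whether convergence holds for an arbitrary fading kernel and, if not, how much decay is needed.

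Here we settle this problem for completely monotone kernels, which describe linear viscoelastic media with an arbitrary spectrum of relaxation times. Convergence fails in general. A bound $k(t)=O(t^{-\alpha})$ guarantees it if and only if $\alpha\ge1$.

Our starting point is the device used by Ohm \cite{ohm} to analyze a filament swimming in a viscoelastic fluid. There the history of the curvature $\kappa$ is replaced by a memory variable obeying $\delta\dot\xi=\kappa-\xi$, and the unforced system dissipates $\norm{\kappa}_{L^2}^2+\mu\norm{\kappa-\xi}_{L^2}^2$. We use one such variable for each relaxation time. To prove convergence, we show that a modified version of this energy is almost monotone even after division by $k(t)$. To disprove it, we choose widely separated relaxation times and let each memory variable, as it relaxes, move the system into a different potential well.

We note that energies built from memory variables are classical in viscoelasticity. For the Caputo kernel they appear in \cite{FKW}. We also use the history energy of Volterra and Dafermos \cite{dafermos}; see \cite{QTWY} as well. Rescaling an energy by a vanishing coefficient is familiar from convex multiscale gradient systems \cite{AC}. Our gradient inequality is proved by the valley-line argument of D'Acunto and Kurdyka \cite{kurdyka,DK}, and the final summation follows \cite{AB}.

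\subsection{The model}
Given an energy $E$ and an initial state $u_0$, we consider
\begin{equation}\label{eq:main}
\nu\dot u+\frac{d}{dt}\int_0^t k(t-s)\big(u(s)-u_0\big)\,ds+E'(u)=0\,,\qquad u(0)=u_0\,.
\end{equation}
Here $\nu\ge0$ is the solvent viscosity. The kernel $k$ is completely monotone, is integrable near $0$, and tends to zero at infinity. Equivalently,
\begin{equation}\label{eq:kernel}
k(t)=\int e^{-\lambda t}\,d\mu(\lambda)\,,\qquad \int\frac{d\mu(\lambda)}{1+\lambda}<\infty\,,
\end{equation}
for a positive measure $\mu\ne0$ on $(0,\infty)$. If $\nu=0$, we always assume $k(0^+)=\infty$.

For each relaxation rate $\lambda$ we introduce a memory variable $\xi_\lambda$. Then \eqref{eq:main} becomes
\begin{equation}\label{eq:system}
\nu\dot u+\int(u-\xi_\lambda)\,d\mu+E'(u)=0\,,\qquad \dot\xi_\lambda=\lambda(u-\xi_\lambda)\,,\qquad \xi_\lambda(0)=u_0\,.
\end{equation}
Formally testing the first equation with $\dot u$ and using the second leads to
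\begin{equation}\label{eq:energy}
\dot{\mc E}=-D_0\,,\qquad \mc E:=E(u)+\frac12\int\abs{u-\xi_\lambda}^2d\mu\,,\qquad D_0:=\nu\abs{\dot u}^2+\int\lambda\abs{u-\xi_\lambda}^2d\mu\,.
\end{equation}
Terms containing $\dot u$ are omitted when $\nu=0$.

\subsection{Analytical setup}
Let $V\subset H\subset V'$ be separable real Hilbert spaces, with $V$ densely and compactly embedded in $H$. Their norms are denoted by $\norm{\cdot}$, $\abs{\cdot}$, and $\norm{\cdot}_*$. We assume that $E\in C^2(V)$ and that, for some $c_0,L>0$,
\begin{equation}\label{eq:garding}
\langle E''(u)v,v\rangle\ge c_0\norm{v}^2-L\abs{v}^2\qquad\text{for all }u,v\in V\,.
\end{equation}
A \emph{solution} of \eqref{eq:main} is a function $u\in C([0,\infty);V)$ such that
\[
\nu\big(u(t)-u_0\big)+\int_0^tk(t-s)\big(u(s)-u_0\big)\,ds+\int_0^tE'(u(s))\,ds=0\quad\text{in }V'\text{ for all }t\ge0\,.
\]
For a bounded solution in $V=H=\R^d$, condition \eqref{eq:garding} is no restriction, since we may cut off $E$ outside a large ball.

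The relevant feature of the kernel is the friction accumulated by time $t$,
\[
K(t):=\nu+\int_0^tk(s)\,ds\,.
\]
Since $k$ decreases, $tk(t)\le K(t)$ and $1\le K(2t)/K(t)\le2$.

\subsection{Statement of results}
We first record that \eqref{eq:main} is well posed and that \eqref{eq:energy} is rigorous. This follows from standard theory, as explained in Appendix \ref{app:wp}.

\begin{proposition}[Well-posedness]\label{prop:wp}
Assume \eqref{eq:garding}. For every $u_0\in V$, equation \eqref{eq:main} has a unique solution. The energy $\mc E$ is locally absolutely continuous on $[0,\infty)$, and \eqref{eq:system} and \eqref{eq:energy} hold for a.e.\ $t$. Moreover, there is a constant $C$ such that $D_0(t)\le e^{C(t-s)}D_0(s)$ for a.e.\ $s<t$.
\end{proposition}

Our first theorem gives convergence unless the ratio $K(2t)/K(t)$ keeps returning to its largest possible value.

\begin{theorem}[Convergence]\label{thm:conv}
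Assume \eqref{eq:garding} and
\begin{equation}\label{eq:doubling}
\limsup_{t\to\infty}\frac{K(2t)}{K(t)}<2\,.
\end{equation}
Let $u$ be a solution of \eqref{eq:main} which is bounded in $V$, and let $E$ be real analytic on an open subset of $V$ containing the closure of the trajectory. Then $u(t)$ converges in $V$ to a critical point of $E$.
\end{theorem}

Condition \eqref{eq:doubling} holds whenever $k(t)=O(1/t)$. Indeed, $K(2t)-K(t)$ is then bounded, so the ratio tends to $1$ whether or not $K$ is bounded. No slower power of $t$ is sufficient.

\begin{theorem}[Nonconvergence]\label{thm:nonconv}
Let $\nu>0$ and $0<\alpha<1$. There exist a polynomial $E$ on $\R^4$, a point $u_0\in\R^4$, and a kernel
\[
k(t)=\sum_{j=1}^\infty\mu_je^{-t/\delta_j}\le C(1+t)^{-\alpha}\,,\qquad \mu_j,\delta_j>0\,,
\]
such that the solution of \eqref{eq:main} is global and bounded but has no limit as $t\to\infty$.
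\end{theorem}

\begin{corollary}[Sharp decay rate]\label{cor:sharp}
Fix $\nu>0$ and $\alpha>0$. The following assertion holds if and only if $\alpha\ge1$: for every kernel \eqref{eq:kernel} with $k(t)=O(t^{-\alpha})$ at infinity, every $d$, and every real analytic $E$ on $\R^d$, all bounded solutions of \eqref{eq:main} converge.
\end{corollary}

Theorem \ref{thm:conv} is proved in section \ref{sec:conv} and Theorem \ref{thm:nonconv} in section \ref{sec:nonconv}. We first describe some consequences.

\section{Applications and examples}
The following observations illustrate the range of Theorem \ref{thm:conv}.
\begin{enumerate}
\item[1.] A decreasing integrable kernel is $o(1/t)$. Hence the theorem covers every completely monotone medium with finite zero-shear viscosity $K(\infty)$, including every Prony series with $\sum\mu_j\delta_j<\infty$.

\item[2.] It also covers irregular nonintegrable kernels. An example is $\sum_j\delta_j^{-1}e^{-t/\delta_j}$ for any sequence with $\delta_{j+1}\ge2\delta_j$. This kernel is $O(1/t)$, but it may be smaller than every power of $t$ along a sequence of times.

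\item[3.] Pure powers $t^{-\alpha}$ with $0<\alpha<1$ satisfy \eqref{eq:doubling} as well. Slow decay is therefore not in itself the cause of Theorem \ref{thm:nonconv}. It only leaves room for very long plateaus in $k$.

\item[4.] Let $E(u)=\int\frac12\abs{\nabla u}^2+\frac14(u^2-1)^2\,dx$ on a smooth bounded domain or a torus of dimension at most $3$. The choice $V=H^1$, $H=L^2$ gives the Allen--Cahn equation with memory. Subtracting the mean of $u$ and taking $H=H^{-1}$ gives the Cahn--Hilliard equation with memory. In both cases $E$ is a coercive continuous polynomial on $V$ satisfying \eqref{eq:garding}. Since $E(u(t))\le E(u_0)$ by \eqref{eq:energy}, every solution with $H^1$ data converges under \eqref{eq:doubling}.
\end{enumerate}

\subsection{Discussion}
Corollary \ref{cor:sharp} is sharp on the scale of powers. We do not decide intermediate bounds such as $k(t)=O(t^{-1}\log t)$, and we do not claim that \eqref{eq:doubling} is necessary for an individual kernel. The example in Theorem \ref{thm:nonconv} uses a special initial state, equidistant from a circle of equilibria, and it says nothing about generic data. Finally, complete monotonicity is used throughout our argument, so Theorem \ref{thm:conv} does not contain the results of \cite{VZ} for kernels outside this class.

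\section{Convergence to equilibrium}\label{sec:conv}
Throughout this section, $u$ is as in Theorem \ref{thm:conv}. Sections \ref{subsec:energy}--\ref{subsec:loj} contain preliminary estimates. We combine them into a monotone quantity in section \ref{subsec:monotone} and finish the proof in section \ref{subsec:length}.

We write $A\lesssim B$ if $A\le CB$ with $C$ independent of time. Statements involving time derivatives hold almost everywhere. By \eqref{eq:doubling}, there are $\tau_0\ge2$ and $\beta\in(0,1)$ such that, for $t\ge\tau_0$,
\begin{equation}\label{eq:K}
K(2t)\le2^{1-\beta}K(t)\,,\qquad k(t)\le\frac{K(t)}t\lesssim t^{-\beta}\,.
\end{equation}

\subsection{Energy estimates}\label{subsec:energy}

\begin{lemma}\label{lem:omega}
As $t\to\infty$ outside a null set, $\nu\abs{\dot u}+\int\abs{u-\xi_\lambda}d\mu\to0$. The trajectory is precompact in $V$, and its set $\Omega$ of limit points consists of critical points of $E$.
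\end{lemma}

\begin{proof}
By \eqref{eq:garding}, $E$ is bounded below on bounded sets, so $D_0$ is integrable. The last assertion of Proposition \ref{prop:wp} then gives $D_0\to0$. For any $\epsilon>0$,
\[
\int\abs{u-\xi_\lambda}d\mu\le C\mu\big((0,\epsilon)\big)+D_0^{1/2}\bigg(\int_{\lambda\ge\epsilon}\frac{d\mu}\lambda\bigg)^{1/2}\,.
\]
This proves the first claim, and hence $\norm{E'(u(t))}_*\to0$. Any sequence $u(t_n)$ with $t_n\to\infty$ has a subsequence which converges in $H$. This subsequence is Cauchy in $V$, because \eqref{eq:garding} implies $c_0\norm{u-v}^2\le\langle E'(u)-E'(v),u-v\rangle+L\abs{u-v}^2$.
\end{proof}

We next separate the part of $\xi_\lambda$ which remembers $u_0$ from the part which remembers the trajectory. Set
\begin{align*}
p_\lambda(t)&=1-e^{-\lambda t}\,, & \overline u_\lambda(t)&=\frac1{p_\lambda(t)}\int_0^t\lambda e^{-\lambda(t-s)}u(s)\,ds\,,\\
z_\lambda(t)&=u(t)-\overline u_\lambda(t)\,, & g_\lambda(t)&=\int_0^te^{-\lambda s}\abs{u(t)-u(t-s)}^2ds\,.
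\end{align*}
Then $\xi_\lambda=e^{-\lambda t}u_0+p_\lambda\overline u_\lambda$ and $\dot{\overline u}_\lambda=\lambda z_\lambda/p_\lambda$. Jensen's inequality gives $p_\lambda\abs{z_\lambda}^2\le\lambda g_\lambda$. We also define
\[
F(u)=\tfrac12\abs{u-u_0}^2\,,\qquad D=\nu\abs{\dot u}^2+\int\lambda\abs{z_\lambda}^2d\mu\,,\qquad N(t)=\nu+\int\frac{p_\lambda(t)^2}\lambda\,d\mu\,.
\]
Since $N(t)=2K(t)-K(2t)$, we have $K\lesssim N\le K$ on $[\tau_0,\infty)$ by \eqref{eq:K}. From \eqref{eq:system} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:slope}
\abs{E'(u)+k(t)(u-u_0)}\le\nu\abs{\dot u}+\int p_\lambda\abs{z_\lambda}d\mu\le\sqrt{KD}\,.
\end{equation}

The next lemma shows that a suitable memory energy is dissipated at least as fast as the kernel itself decays. It holds for every kernel \eqref{eq:kernel}. Let
\[
M=\int\Big(\tfrac18p_\lambda\abs{z_\lambda}^2+\tfrac38\lambda g_\lambda\Big)d\mu\,,\qquad I_b=\int(\lambda-b)^2g_\lambda\,d\mu\,,\qquad a(t)=-\frac{k'(t)}{k(t)}\,.
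\]
The function $a$ is nonincreasing, since $(k')^2\le kk''$.

\begin{lemma}\label{lem:energy}
The function $\mc F=E(u)+kF(u)+M$ is locally absolutely continuous, and $\dot{\mc F}=k'F(u)-Q$, where
\begin{equation}\label{eq:key}
Q-bM\ge\tfrac1{16}(D+I_b)\qquad\text{for all }0\le b\le a(t)\,.
\end{equation}
Furthermore, if $0\le b\le4/t$ and $\Lambda\ge8$, then
\begin{equation}\label{eq:Mbound}
M\le\frac{2t}\Lambda I_b+\Lambda e^\Lambda k(t)S(t)\,,\qquad S(t):=\frac1t\int_0^t\abs{u(t)-u(s)}^2ds\,.
\end{equation}
\end{lemma}

\begin{proof}
Consider the nonnegative functions
\[
A_\lambda=p_\lambda(1-p_\lambda)\abs{\overline u_\lambda-u_0}^2\,,\qquad B_\lambda=\lambda g_\lambda-p_\lambda\abs{z_\lambda}^2=\int_0^t\lambda e^{-\lambda(t-s)}\abs{u(s)}^2ds-p_\lambda\abs{\overline u_\lambda}^2\,.
\]
Expanding squares gives $\mc F=\mc E+\int(\frac12A_\lambda+\frac38B_\lambda)\,d\mu$. Both $A_\lambda$ and $B_\lambda$ vanish at $t=0$, and both can be differentiated without differentiating $u$:
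\[
\dot A_\lambda+\lambda e^{-\lambda t}\abs{u-u_0}^2+\lambda(1+p_\lambda)\abs{z_\lambda}^2=2\lambda\abs{u-\xi_\lambda}^2\,,\qquad \dot B_\lambda+\lambda B_\lambda=\lambda\abs{z_\lambda}^2\,.
\]
Integrating these identities in turn shows that all of their terms are integrable with respect to $dt\,d\mu$ on bounded time intervals. With \eqref{eq:energy}, we obtain $\dot{\mc F}=k'F(u)-Q$ for
\[
Q=\nu\abs{\dot u}^2+\int\Big(\tfrac18\lambda(1+p_\lambda)\abs{z_\lambda}^2+\tfrac38\lambda^2g_\lambda\Big)d\mu\,.
\]

Let $0\le b\le a(t)$. Since $a$ is nonincreasing,
\[
\int\lambda(\lambda-b)g_\lambda\,d\mu-I_b=b\int_0^t\big(a(s)-b\big)k(s)\abs{u(t)-u(t-s)}^2ds\ge0\,.
\]
We also have
\[
(b-\lambda)p_\lambda\abs{z_\lambda}^2\le\tfrac12\lambda\abs{z_\lambda}^2+2(\lambda-b)^2g_\lambda\,.
\]
For $\lambda\ge2b/3$ this follows from $b-\lambda\le\lambda/2$. For $\lambda<2b/3$ it follows from $p_\lambda\abs{z_\lambda}^2\le\lambda g_\lambda$ and $\lambda\le2(b-\lambda)$. Therefore
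\[
Q-bM\ge\nu\abs{\dot u}^2+\tfrac1{16}\int\lambda\abs{z_\lambda}^2d\mu+\big(\tfrac38-\tfrac14\big)I_b\,,
\]
which gives \eqref{eq:key}.

For \eqref{eq:Mbound}, we split the integral in $M\le\frac12\int\lambda g_\lambda\,d\mu$ at $\lambda=\Lambda/t$. Above this value, $\lambda\le4t(\lambda-b)^2/\Lambda$. Below it, $\lambda g_\lambda\le\Lambda S$, and $\mu((0,\Lambda/t))\le e^\Lambda k(t)$.
\end{proof}

In particular, $\mc F$ decreases to a finite limit. We subtract this constant from $E$, so that from now on
\begin{equation}\label{eq:normal}
\mc F\ge0\,,\qquad E\le0\ \text{ on }\Omega\,.
\end{equation}

\subsection{The averaged trajectory}
The dissipation controls the velocity of an average of the memory variables, each weighted by the friction it contributes. For $\tau_0\le\tau\le t$, let
\[
v(t,\tau)=\frac1{N(\tau)}\bigg(\nu u(t)+\int\frac{p_\lambda(\tau)^2}\lambda\,\overline u_\lambda(t)\,d\mu\bigg)\,.
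\]
We write $v(t)=v(t,t)$ and $Z(t)=\frac1t\int_0^t\abs{v(t)-u(s)}^2ds$. Both are bounded.

\begin{lemma}\label{lem:average}
For $\tau_0\le\tau\le t$, we have
\begin{equation}\label{eq:vtau}
\abs{u(t)-v(t,\tau)}+\tau\abs{\p_tv(t,\tau)}+\tau\abs{\p_\tau v(t,\tau)}\lesssim\tau\sqrt{D(t)/K(\tau)}\,.
\end{equation}
Consequently,
\begin{equation}\label{eq:vZ}
\abs{u-v}+t\abs{\dot v}\lesssim t\sqrt{D/K}\,,\qquad \dot Z\le-\frac Z{2t}+C\frac{tD}K\,,\qquad S\lesssim Z+\frac{t^2D}K\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $R=\nu\abs{\dot u}+\int p_\lambda(\tau)\abs{z_\lambda(t)}d\mu$, so that $R\le\sqrt{N(\tau)D(t)}$. Since $p_\lambda(\tau)\le\lambda\tau$, we have $N(\tau)\abs{u-v}\le\tau R$. Since $p_\lambda(\tau)\le p_\lambda(t)$, we have $N(\tau)\abs{\p_tv}\le R$. Finally,
\[
N(\tau)\p_\tau v=N'(\tau)(u-v)-2\int p_\lambda(\tau)e^{-\lambda\tau}z_\lambda\,d\mu\,,
\]
and $0\le N'(\tau)\le2N(\tau)/\tau$ because $\lambda\tau e^{-\lambda\tau}\le p_\lambda(\tau)$. This proves \eqref{eq:vtau}. The bounds \eqref{eq:vZ} follow, using $t\dot Z\le-Z+\abs{u-v}^2+2t\abs{\dot v}\sqrt Z$ and $S\le2Z+2\abs{u-v}^2$.
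\end{proof}

\subsection{Gradient inequalities}\label{subsec:loj}
Let $\varphi\in\Omega$. By \eqref{eq:garding} and compactness, $E''(\varphi):V\to V'$ is Fredholm. Since $E$ is analytic, the \L ojasiewicz--Simon inequality \cite{simon,chill} gives $\abs{E(u)-E(\varphi)}\le C\norm{E'(u)}_*^{1+\gamma}$ near $\varphi$ for some $\gamma\in(0,1)$. We cover $\Omega$ by finitely many such neighborhoods and use \eqref{eq:slope} and \eqref{eq:normal}. For some $\gamma\in(0,1)$ and all large $t$, this yields
\begin{equation}\label{eq:LS}
E(u(t))\le C\big(k^{1+\gamma}+(KD)^{(1+\gamma)/2}\big)\,.
\end{equation}
We also need an inequality for $\Phi_\varepsilon:=F+E/\varepsilon$ which is uniform as $\varepsilon\to0$.

\begin{lemma}\label{lem:loj}
Let $c\in\R$. There exist a neighborhood $U$ of $\Omega$ in $V$ and constants $\theta\in[\frac12,1)$ and $\varrho,C>0$ such that
\begin{equation}\label{eq:ploj}
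\abs{\Phi_\varepsilon(u)-c}^\theta\le C\big(\norm{\Phi_\varepsilon'(u)}_*+\varepsilon^\varrho\big)
\end{equation}
whenever $u\in U$, $0<\varepsilon<\varrho$, and $\abs{\Phi_\varepsilon(u)-c}<\varrho$.
\end{lemma}

The proof uses that the globally subanalytic sets form an o-minimal structure \cite{vdDM}; we call them \emph{definable}. Restrictions of analytic functions to closed balls are definable, and so are infima and pointwise limits of definable families. A definable family of nonempty sets has a definable selection. In a definable family of curves, each curve splits into a uniformly bounded number of points and $C^1$ arcs with monotone coordinates. Finally, a definable function of $r>0$ either vanishes near $0$ or is asymptotic to a nonzero multiple of a power of $r$.

\begin{proof}
Suppose first that $E$ and $F$ are arbitrary analytic functions near a closed ball $B\subset\R^d$. For $\abs r\le1$ and $0<\varepsilon\le1$, set
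\[
g(r,\varepsilon)=\min\Big\{1,\ \inf\{\abs{\nabla\Phi_\varepsilon(x)}:x\in B,\ \Phi_\varepsilon(x)=c+r\}\Big\}\,.
\]
Where $g<1$, choose a definable minimizer $x(r,\varepsilon)$. The total length of the arcs $r\mapsto x(r,\varepsilon)$ is bounded independently of $\varepsilon$. Along them, $1=\nabla\Phi_\varepsilon\cdot\p_rx\le g\abs{\p_rx}$. Thus $\int_{-1}^1dr/g(r,\varepsilon)\le C$.

By Fatou's lemma, the definable function $g_0(r)=\lim_{\varepsilon\to0}g(r,\varepsilon)$ has an integrable reciprocal. Hence $g_0(r)\ge2\abs r^\theta$ for small $r\ne0$ and some $\theta\in[\frac12,1)$. For such $r$, the number
\[
\sup\{\varepsilon'\le1: g(r,\varepsilon)\ge\abs r^\theta\text{ for all }\varepsilon<\varepsilon'\}
\]
is positive and definable in $r$. It is therefore at least $\abs r^A$ for small $r$ and some $A>0$. We conclude that $\abs r^\theta\le g(r,\varepsilon)+\varepsilon^{\theta/A}$ for all small $r$, which is \eqref{eq:ploj} on $B$.

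In the general case, compactness of $\Omega$ allows us to work near one point $\varphi\in\Omega$. We may assume $\norm{\Phi_\varepsilon'(u)}_*\le1$, so that $\norm{E'(u)}_*\le C\varepsilon$. Write $V=V_0\oplus V_1$ with $V_0=\ker E''(\varphi)$. For small $x\in V_0$, the implicit function theorem gives an analytic map $m(x)\in\varphi+x+V_1$ such that $E'(m(x))$ vanishes on $V_1$. Any $u$ near $\varphi$ can be written as $m(x)+y$ with $y\in V_1$ and $\norm y\le C\norm{E'(u)}_*\le C\varepsilon$. We have $\langle E'(m),y\rangle=0$, and differentiating in $x$ gives $\langle E''(m)y,\p_xm\rangle=0$. Taylor expansion now yields
\[
\abs{\Phi_\varepsilon(u)-\Phi_\varepsilon(m(x))}\le C\varepsilon\,,\qquad \abs{\nabla(\Phi_\varepsilon\circ m)(x)}\le C\big(\norm{\Phi_\varepsilon'(u)}_*+\varepsilon\big)\,.
\]
It remains to apply the first part to $E\circ m$ and $F\circ m$.
\end{proof}

\subsection{A monotone quantity}\label{subsec:monotone}
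Estimate \eqref{eq:key} suggests considering $\mc F/k$. However, $k$ may at times be much smaller than $E(u)$, so we divide by a slightly larger function. Let
\[
\sigma=\frac{\beta\gamma}2\,,\qquad h(t)=t^{-1-\sigma}K(t)\,,\qquad \ell=k+h\,,\qquad \wt a=-\frac{\ell'}\ell\,,\qquad b=\min\{a,\wt a\}\,.
\]
Note that $0<-h'/h\le2/t$ and $\ell\le2K/t$.

\begin{lemma}\label{lem:monotone}
There exist a bounded function $\omega(t)>0$ and constants $C_0,c_1>0$ such that
\[
\mc H:=\frac{\mc F+hF(v)}\ell+\omega Z+C_0t^{-\sigma/2}\ge0
\]
is locally absolutely continuous and, for all large $t$, satisfies
\begin{equation}\label{eq:H}
-\dot{\mc H}\ge c_1\bigg(\frac{D+I_b}\ell+\frac Zt+t^{-1-\sigma/2}\bigg)\,.
\end{equation}
\end{lemma}

\begin{proof}
Splitting $-k'=\int\lambda e^{-\lambda t}d\mu$ at $\lambda=10t^{-1}\log t$ gives $-k'\le10kt^{-1}\log t+Ct^{-5}$. Since $h\gtrsim t^{-2}$, it follows that $0\le\wt a\lesssim t^{-1}\log t$.

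Let $G=(\mc F+hF(v))/\ell$. Using Lemma \ref{lem:energy} and $k'+\wt ak=-(h'+\wt ah)$, we find
\[
\ell\dot G=-(Q-bM)+R_1+R_2+R_3\,,
\]
where
\[
R_1=(h'+\wt ah)\big(F(v)-F(u)\big)+h\frac{d}{dt}F(v)\,,\qquad R_2=\wt aE(u)\,,\qquad R_3=(\wt a-b)M\,.
\]

By \eqref{eq:vZ}, Young's inequality, and $h\le\ell$,
\[
R_1\le Ch\log t\,\sqrt{D/K}\le\frac D{100}+C\ell\,t^{-1-\sigma}\log^2t\,.
\]

Next, $(KD)^{(1+\gamma)/2}\le(K/t)^{1+\gamma}(1+t^2D/K)$, while $(K/t)^\gamma\lesssim t^{-2\sigma}$ and $K/t\le t^\sigma\ell$. Thus \eqref{eq:LS} gives
\[
R_2\le Ct^{-2\sigma}\log t\,\big(D+K/t^2\big)\le o(1)D+C\ell\,t^{-1-\sigma}\log t\,.
\]

Finally, $\wt a$ is a convex combination of $a$ and $-h'/h$, with weights $k/\ell$ and $h/\ell$. Hence $0\le\wt a-b\le2h/(t\ell)$, and $R_3=0$ unless $b=a\le2/t$. By \eqref{eq:Mbound} with $\Lambda=128$ and \eqref{eq:vZ},
\[
R_3\le\frac{I_b}{32}+C\frac htS\le\frac{I_b}{32}+C_1\frac htZ+Ct^{-\sigma}D\,.
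\]
Combining these estimates with \eqref{eq:key}, for large $t$ we obtain
\begin{equation}\label{eq:G}
\dot G\le-\frac{D+I_b}{32\ell}+C_1\frac h\ell\,\frac Zt+Ct^{-1-\sigma/2}\,.
\end{equation}

To absorb the middle term, we take $\omega=\omega_0+\omega_1$, where $\omega_0>0$ is a small constant and
\[
\omega_1(t)=C_1\int_1^\infty\frac{h(xt)}{\ell(xt)}\,x^{-3/2}dx\le2C_1\,.
\]
Since $t\omega_1'=\omega_1/2-C_1h/\ell$, estimate \eqref{eq:vZ} gives
\begin{equation}\label{eq:omegaZ}
\frac d{dt}(\omega Z)\le-\frac{\omega_0Z}{2t}-C_1\frac h\ell\,\frac Zt+C\omega\,\big(r+t^{-\sigma}\big)\frac D\ell\,,\qquad r(t):=\frac{tk(t)}{K(t)}\le1\,.
\end{equation}

We claim that $r\omega_1\to0$. It suffices to show that $\omega_1(t_n)\to0$ whenever $t_n\to\infty$ and $r(t_n)\ge r_0>0$. In this case $k(t_n/2)\le2K(t_n)/t_n\le2k(t_n)/r_0$. Since $a$ is nonincreasing, $t_na(t_n)\le2\log(2/r_0)$, and so $k(xt_n)\ge(r_0/2)^{2x}k(t_n)$ for $x\ge1$. On the other hand, $h(xt_n)\le h(t_n)\le t_n^{-\sigma}k(t_n)/r_0$. The claim follows by dominated convergence.

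For small $\omega_0$ and large $t$, the last term in \eqref{eq:omegaZ} is therefore at most $D/(64\ell)$. Adding \eqref{eq:G} and \eqref{eq:omegaZ} and taking $C_0$ large gives \eqref{eq:H}.
\end{proof}

\subsection{Finite length}\label{subsec:length}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
We first show that $v$ has finite length in $H$. Since $\ell/K=K'/K+t^{-1-\sigma}$, estimates \eqref{eq:vZ} and \eqref{eq:H} give, for large $T<T'$,
\begin{equation}\label{eq:length}
\bigg(\int_T^{T'}\abs{\dot v}dt\bigg)^2\lesssim\int_T^{T'}\frac D\ell\,dt\int_T^{T'}\frac\ell K\,dt\lesssim\big(\mc H(T)-\mc H(T')\big)\bigg(1+\log\frac{K(T')}{K(T)}\bigg)\,.
\end{equation}
This suffices if $K$ is bounded. Otherwise, for large $j$, define $T_j$ by $K(T_j)=2^j$, and set
\[
c=\lim_{t\to\infty}\mc H(t)\,,\qquad y_j=\mc H(T_j)-c\,,\qquad \Delta_j=y_j-y_{j+1}>0\,.
\]
By \eqref{eq:length}, we must show that $\sum\sqrt{\Delta_j}<\infty$.

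The measure $k\,dt$ has mass $2^j$ on $[T_j,T_{j+1}]$, and
\[
\int_{T_j}^{T_{j+1}}ta\,k\,dt=-\int_{T_j}^{T_{j+1}}tk'\,dt\le T_jk(T_j)+2^j\le2^{j+1}\,.
\]
By Chebyshev's inequality, both $ta\le4$ and $-\dot{\mc H}\le2^{2-j}\Delta_jk$ hold on a subset of positive measure. Choose $t_j$ in this subset at which the preceding estimates are valid. By \eqref{eq:H}, at time $t_j$ we have
\[
\frac{t(D+I_b)}\ell+Z+t^{-\sigma/2}\lesssim r\Delta_j\,.
\]
In particular $h/k=t^{-\sigma}/r\lesssim\Delta_j$, so $\ell\le2k$ for large $j$. It follows that $KD\lesssim k^2\Delta_j$. By \eqref{eq:Mbound} and \eqref{eq:vZ}, we also have $M/k\lesssim\Delta_j$.

Let $\varepsilon=k(t_j)$. Since $\ell G=k\Phi_\varepsilon(u)+M+hF(v)$ and $G$ is bounded, these estimates and \eqref{eq:slope} yield
\[
\Phi_\varepsilon(u(t_j))=\mc H(t_j)+O(\Delta_j)\,,\qquad \norm{\Phi_\varepsilon'(u(t_j))}_*\lesssim\sqrt{\Delta_j}\,.
\]
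Moreover, $\varepsilon\lesssim t_j^{-\beta}\lesssim2^{-\beta j}$. Lemma \ref{lem:loj} thus applies for large $j$ and gives
\[
y_{j+1}^\theta\le\big(\mc H(t_j)-c\big)^\theta\lesssim\sqrt{\Delta_j}+2^{-\varrho\beta j}\,.
\]
Let $\wt y_j=y_j+2^{-2\varrho\beta j}$ and $d_j=(\wt y_j-\wt y_{j+1})^{1/2}\ge\sqrt{\Delta_j}$. As $\theta\ge\frac12$, we have $\wt y_{j+1}^{\,\theta}\lesssim d_j$. By concavity,
\[
2d_j-d_{j-1}\le\frac{d_j^2}{d_{j-1}}\lesssim\frac{\wt y_j-\wt y_{j+1}}{\wt y_j^{\,\theta}}\lesssim\wt y_j^{\,1-\theta}-\wt y_{j+1}^{\,1-\theta}\,.
\]
Summing in $j$ gives $\sum d_j<\infty$. Hence $v(t)$ converges in $H$.

It remains to show that $\abs{u(t)-v(t)}\to0$. Since $\ell$ decreases and $D/\ell$ is integrable at infinity, $\int_t^\infty D=o(K(t)/t)$. For $\tau_0\le\tau\le t/2$, let $f=v(\cdot,\tau)-v(\cdot,2\tau)$. By \eqref{eq:vtau},
\[
\abs{f(t)}^2\lesssim\int_t^{t+\tau}\Big(\tau^{-1}\abs f^2+\tau|\dot f|^2\Big)\lesssim\frac\tau{K(\tau)}\int_t^\infty D\,.
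\]
We sum the square roots of these bounds over $\tau=t/2,t/4,\dots$, stopping at $\tau_*\in[\tau_0,2\tau_0)$. By \eqref{eq:K}, the factors $\tau/K(\tau)$ decrease geometrically, so $\abs{v(t)-v(t,\tau_*)}\to0$. Finally, since $\abs{z_\lambda}\le\abs{u-\xi_\lambda}+Ce^{-\lambda t}$, Lemma \ref{lem:omega} gives
\[
\abs{u(t)-v(t,\tau_*)}\lesssim\int\abs{z_\lambda}d\mu\lesssim\int\abs{u-\xi_\lambda}d\mu+k(t)\to0
\]
outside a null set of times. By continuity, $u(t)$ converges in $H$. Thus $\Omega$ is a single point, and Lemma \ref{lem:omega} completes the proof.
\end{proof}

\section{Failure of convergence}\label{sec:nonconv}
We now prove Theorem \ref{thm:nonconv}. This section is independent of section \ref{sec:conv} and uses its own notation. After rescaling time, we may take $\nu=1$.

Fix an even integer $n\ge12$ with $\alpha_n:=\frac{n-1}{n+29}\ge\alpha$. We write $u=(q,w)$, where $q=(x,y,z)$, and take $u_0=(0,0,0,1)$. Let
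\[
\rho=\abs q^2-1\,,\qquad b=2(x^2-y^2-2xy)\,,\qquad \eta=z-wb\,,
\]
and define
\begin{equation}\label{eq:E}
\begin{aligned}
E&=\frac{w^n}n+\frac{\rho^2}4+W\,,\\
W&=z^{2n}+w^{n+8}(x-1)^2+\kappa w^{n+2}\Big((\eta^2-w^2)^2+w^4(wx+\eta y)\Big)\,.
\end{aligned}
\end{equation}
The kernel is determined by
\begin{equation}\label{eq:prony}
s_{j+1}=e^{-1/s_j}\,,\qquad \mu_j=s_j^{n-1}\,,\qquad \delta_j=s_j^{-n-29}\,.
\end{equation}
The small constants $\kappa,s_1>0$ are fixed in Lemma \ref{lem:trap}. Since $\mu_j=\delta_j^{-\alpha_n}$ and $\delta_{j+1}\ge2\delta_j$, the sum $t^{\alpha_n}k(t)=\sum(t/\delta_j)^{\alpha_n}e^{-t/\delta_j}$ is bounded. So $k$ has the required decay. The system \eqref{eq:system} reads
\begin{equation}\label{eq:chain}
\dot u=-\nabla E(u)-\sum_i\mu_i(u-\xi_i)\,,\qquad \delta_i\dot\xi_i=u-\xi_i\,.
\end{equation}
This is a locally Lipschitz ODE on a space of bounded sequences. It satisfies \eqref{eq:energy} with $D_0=\abs{\dot u}^2+\sum\mu_i\delta_i^{-1}\abs{u-\xi_i}^2$.

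The following picture guides the proof. On the $j$th plateau of $k$, we have $w\approx s_j$, and $z$ sees a double well of width $s_j$. The two wells drive $(x,y)$ toward different points of the unit circle. When $\xi_j$ relaxes, $w$ collapses faster than $z$ can follow. As a result, $z$ enters the next double well from outside and lands in the well farther from $z=0$. The shift $b$ is chosen so that, wherever $(x,y)$ could come to rest, this outer well drives it away.

\subsection{Approximate equilibria}
Let $\mc C=\{w=z=0,\ x^2+y^2=1\}$.

\begin{lemma}\label{lem:trap}
If $\kappa$ and $s_1$ are small, the solution is global and bounded, $w>0$, and $\operatorname{dist}(u(t),\mc C)\to0$. There are constants $t_*$ and $C$ such that, for all $j$ and all $t>t_*$,
\begin{equation}\label{eq:decay}
0\le\mc E(t)\le C\Big(\mu_j+\frac{K_j}{t-t_*}\Big)\,,\qquad K_j:=1+\sum_{i<j}\mu_i\delta_i\,.
\end{equation}
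\end{lemma}

\begin{proof}
Let $E_0$ denote \eqref{eq:E} with $\kappa=0$. It is proper and nonnegative, and its zero set is $\mc C$. Near $\mc C$, uniformly in $\kappa\in[0,1]$, we have $E=E_0+O(w^{n+2})$ and
\[
\p_wE=w^{n-1}\big(1+O(w^2)\big)\,,\qquad \nabla_qE=\rho q+(0,0,2nz^{2n-1})+O(w^{n+2})\,.
\]
The $w$, $(x,y)$, and $z$ components of $\nabla E$ thus control $\abs w^{n-1}$, $\abs\rho$, and $\abs z^{2n-1}$ in turn. Hence there is $\epsilon_0>0$ such that $\frac12E_0\le E\le C\abs{\nabla E}$ on $U=\{E_0\le\epsilon_0\}$.

When $\kappa=0$ and $k=0$, the solution has $y=z=0$ and
\[
\dot x=x(1-x^2)+2w^{n+8}(1-x)\,,\qquad \dot w=-w^{n-1}-(n+8)w^{n+7}(x-1)^2\,,
\]
so it tends to $(1,0,0,0)$. By continuous dependence, there is $t_*$ such that, for small $\kappa$ and $s_1$, we have $u(t_*)\in U$ and $\mc E(t_*)<\epsilon_0/4$. Since $\mc E$ decreases and $E_0\le2\mc E$ in $U$, the solution never leaves $U$ afterward. At a first zero of $w$, equation \eqref{eq:chain} would give $\dot w>0$, so $w$ remains positive.

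By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
\abs{\dot u}+\sum_{i<j}\mu_i\abs{u-\xi_i}\le\sqrt{K_jD_0}\,.
\end{equation}
For $t\ge t_*$, we therefore have $\mc E\le C(\abs{\nabla E}+\sum_i\mu_i\abs{u-\xi_i})\le C'(\sqrt{K_jD_0}+\mu_j)$. Thus $\dot{\mc E}\le-\mc E^2/(4C'^2K_j)$ as long as $\mc E\ge2C'\mu_j$, which gives \eqref{eq:decay}. In particular $\mc E\to0$, and so $E_0(u)\to0$.
\end{proof}

From now on, $j$ is large and all constants are independent of $j$. By \eqref{eq:prony}, the numbers $K_j$ and $\delta_i/\mu_i$ for $i<j$ are at most $\abs{\log s_j}^C$. The sum $\sum_{i>j}\mu_i$ is smaller than any power of $s_j$. We will also use that
\begin{equation}\label{eq:xi}
\xi_i(t)=e^{-t/\delta_i}u_0+(1-e^{-t/\delta_i})\,\overline u_i(t)\,,
\end{equation}
where $\overline u_i(t)$ is an average of $u$ over $[0,t]$ with an increasing weight. In particular, $\abs{\xi_i-u_0}\le Ct/\delta_i$. Moreover, if a component of $u$ converges, the same component of $\overline u_i$ converges to the same limit, uniformly in $i$. We set $\zeta=\eta/w$.

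\begin{lemma}\label{lem:times}
Write $s=s_j$. There exist times $\tau_j\in[s^{-n-1},2s^{-n-1}]$ and $t_j\in[s^{-n-19},2s^{-n-19}]$ with the following properties as $j\to\infty$.
\begin{enumerate}
\item[(a)] At both times, $w=s+o(s)$ and $\max_{i<j}\abs{u-\xi_i}=o(s)$.
\item[(b)] On $[\tau_j,\delta_j]$, we have $0.9s<w<1.1s$.
\item[(c)] At time $t_j$, we have $\zeta=\zeta_j+o(1)$ and $y=\zeta_jx+o(1)$ for some $\zeta_j\in\{-1,0,1\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T=s^{-n-1}$ or $T=s^{-n-19}$. By \eqref{eq:decay}, $\mc E(T)\le C\mu_j$, so $D_0\le C\mu_j/T$ at some time in $[T,2T]$. This defines $\tau_j$ and $t_j$, and it gives the bound on $u-\xi_i$ in (a). At both times, $\mu_j\abs{\xi_j-u_0}\le Cs^{n+9}$. Hence \eqref{eq:chain} and \eqref{eq:CS} yield
\begin{equation}\label{eq:almost}
\nabla E(u)+\mu_j(u-u_0)=\begin{cases}o(s^{n-1})&\text{at }\tau_j\,,\\ O(s^{n+8})&\text{at }t_j\,.\end{cases}
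\end{equation}The last component of \eqref{eq:almost} gives $w^{n-1}=(1+o(1))s^{n-1}$, proving (a).

For (b), suppose that $w$ reaches an endpoint of $(0.9s,1.1s)$ during $[\tau_j,\delta_j]$, and consider the first such time. Until then, the $w$ components of $\xi_i$, $i<j$, remain in this interval, so these variables pull $w$ inward. By \eqref{eq:xi}, the remaining terms in the equation for $\dot w$ sum to
\[
s^{n-1}\big(-(w/s)^{n-1}+e^{-t/\delta_j}+o(1)\big)\,.
\]
Since $0.9^{n-1}<e^{-1}$ and $1.1^{n-1}>1$, they point strictly inward. This is a contradiction.

For (c), consider the vector fields
\[
Y_1=\p_z-\frac z{x^2+y^2}(x\p_x+y\p_y)\,,\qquad Y_2=x\p_y-y\p_x\,.
\]
They annihilate $\abs q^2$ and $w$, so \eqref{eq:almost} gives $Y_1W,\,Y_2W=O(w^{n+8})$ at time $t_j$. With $A=4\eta(\eta^2-w^2)+w^4y$, these relations read
\begin{align}
2nz^{2n-1}+\kappa w^{n+2}\Big(A\big(1+O(w)\big)+O\big(w^4\abs z(w+\abs\eta)\big)\Big)&=O(w^{n+8})\,,\label{eq:Y1}\\
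\kappa w^{n+2}\Big(-wA\,Y_2b+w^5(\zeta x-y)\Big)&=O(w^{n+8})\,.\label{eq:Y2}
\end{align}
In particular,
\[
2nz^{2n-1}+4\kappa w^{n+5}\zeta(\zeta^2-1)\big(1+O(w)\big)=O(w^{n+6})\,.
\]
Near $\mc C$ we have $\abs b<3$. If $\abs\zeta\ge3$, then $z=w(\zeta+b)$ has the sign of $\zeta$, so the two terms on the left cannot cancel. Thus $\abs\zeta<3$ and $z=O(w)$. Now \eqref{eq:Y1} gives $A=O(w^6)$, whence $\zeta(\zeta^2-1)=O(w)$. Finally, \eqref{eq:Y2} gives $\zeta x-y=O(w)$.
\end{proof}

\subsection{Switching wells}

\begin{proof}[Proof of Theorem \ref{thm:nonconv}]
Suppose that $u(t)$ converges. By Lemma \ref{lem:trap}, $w\to0$ and $q\to\be=(x_\infty,y_\infty,0)$ with $\abs\be=1$. By Lemma \ref{lem:times}(c), $y_\infty=\zeta_jx_\infty$ for all large $j$. Hence $x_\infty\ne0$, and $\zeta_j$ is eventually equal to a constant $\zeta_*$. We compute
\[
\sigma:=\frac{b(\be)}2=\frac{1-\zeta_*^2-2\zeta_*}{1+\zeta_*^2}=\begin{cases}-1&\text{if }\zeta_*=1\,,\\ \phantom{-}1&\text{if }\zeta_*\in\{0,-1\}\,.\end{cases}
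\]
In every case $\zeta_*\ne\sigma$. We will reach a contradiction by showing that $\zeta_{j+1}=\sigma$.

We use half-spaces through the origin as barriers. For small $B>0$, let $P_B(q)=\sigma z-B\,\be\cdot q$. Write $P=P_B(q(t))$, and let $P_i$ be the value of $P_B$ on the first three components of $\xi_i$. Since $P_B$ is linear, \eqref{eq:chain} gives
\begin{equation}\label{eq:P}
\delta_i\dot P_i=P-P_i\,,\qquad\text{and}\qquad \dot P=f+\sum_i\mu_iP_i\quad\text{whenever }P=0\,,
\end{equation}
where $f=-P_B(\nabla_qW)$. While $P\ge0$, any nonpositive lower bound on $P_i$ is preserved.

At a zero of $P$, we have $\sigma z=(1+o(1))B$ as $t\to\infty$, and
\[
f=-2n\sigma z^{2n-1}-\kappa w^{n+2}\Big(4\sigma\eta(\eta^2-w^2)\big(1+O(w)\big)+O(w^4)\Big)\,.
\]
If $B\le3w$, this becomes $f=-\kappa w^{n+5}\big(4\chi(\chi^2-1)+o(1)\big)$ with $\chi=B/w-2$. If $B\ge0.6w$, then $\abs f\le CB^{n+5}$. For large $t$, at every zero of $P$, we therefore have
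\begin{equation}\label{eq:f}
\begin{aligned}
f&\ge c\,w^{n+5}&&\text{if }B/w\in(0,0.6]\cup[2.2,2.8]\,,\\
f&\ge-CB^{n+5}&&\text{in all cases}\,,
\end{aligned}
\end{equation}
with $c,C>0$ independent of $B$.

Fix a large $j$. We say that the state is \emph{above $B$} if $P\ge0$ and $P_i\ge0$ for all $i\le j$. For $t\ge\delta_j$, formula \eqref{eq:xi} shows that $u$ and all $\xi_i$ with $i\le j$ have $\be$ component at least $\frac12$. At these times, lowering $B$ by $d$ raises $P$ and each such $P_i$ by at least $d/2$. We follow the solution over three time intervals.

\smallskip
\emph{The interval $[t_j,\delta_j]$.} Take $B=s_j/2$. At time $t_j$, we have $\sigma z=(\sigma\zeta_*+2+o(1))s_j\ge(1-o(1))s_j$. By Lemma \ref{lem:times}(a), $P>0$ and $P_i>0$ for $i<j$. For $i\ge j$, we have $P_i\ge-Ct_j/\delta_j\ge-Cs_j^{10}$. At a first zero of $P$ in this interval, Lemma \ref{lem:times}(b) gives $B/w<0.6$. Then \eqref{eq:P} and \eqref{eq:f} yield
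\[
\dot P\ge c\,(0.9s_j)^{n+5}-Cs_j^{n+9}>0\,,
\]
which is impossible. All of these lower bounds therefore persist until time $\delta_j$. At that time, the state is above $s_j/4$.

\smallskip
\emph{The interval $[\delta_j,\tau_{j+1}]$.} For $t\le t_{j+1}$, the unrelaxed variables satisfy
\begin{equation}\label{eq:slow}
\sum_{i>j}\mu_i\abs{P_i}\le C\mu_{j+1}\frac{t_{j+1}}{\delta_{j+1}}\le Cs_{j+1}^{n+9}\,.
\end{equation}
Suppose that the state is above $B\in[s_{j+1},s_j/4]$ at a time $T\in[\delta_j,\tau_{j+1}]$. We claim that it is above $B-d$ throughout $[T,T+\delta_j]$, where $d=C_*B^{n+5}/\mu_j$ and $C_*$ is a large constant. Note that $d/B\le C_*s_j^5$ is small.

Indeed, for the barrier $B-d$, both $P$ and the $P_i$ with $i\le j$ are at least $d/2$ at time $T$. While $P\ge0$ and $t\le T+\delta_j$, we have $P_i\ge0$ for $i<j$ and $P_j\ge d/(2e)$. At a first zero of $P$, estimates \eqref{eq:f} and \eqref{eq:slow} would give
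\[
\dot P\ge\frac{\mu_jd}{2e}-CB^{n+5}>0\,.
\]
This proves the claim.

We iterate it, starting from $B=s_j/4$ at time $\delta_j$. Each step increases $B^{-n-4}$ by at most $C/\mu_j$, and at most $\tau_{j+1}/\delta_j$ steps are needed to reach time $\tau_{j+1}$. Throughout the iteration,
\[
B^{-n-4}\le(4/s_j)^{n+4}+\frac{C\tau_{j+1}}{\mu_j\delta_j}\le Cs_{j+1}^{-n-1}\,.
\]
For large $j$, this forces $B\ge3s_{j+1}$. Thus every step is justified, and the state is above $3s_{j+1}$ at time $\tau_{j+1}$.

\smallskip
\emph{The interval $[\tau_{j+1},t_{j+1}]$.} Take $B=2.5s_{j+1}$. Initially $P>0$ and $P_i>0$ for $i\le j$. By Lemma \ref{lem:times}(b), we have $B/w\in[2.2,2.8]$ on the whole interval. At a first zero of $P$, estimates \eqref{eq:f} and \eqref{eq:slow} would give $\dot P\ge c\,(0.9s_{j+1})^{n+5}-Cs_{j+1}^{n+9}>0$. Hence $P>0$ at time $t_{j+1}$. By Lemma \ref{lem:times}(a), at this time
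\[
\sigma\zeta=\frac{\sigma z}w-\sigma b\ge\frac12-o(1)\,.
\]
Since $\zeta_{j+1}\in\{-1,0,1\}$, we conclude that $\zeta_{j+1}=\sigma$. This is the desired contradiction.
\end{proof}

\appendix
\section{Well-posedness}\label{app:wp}
We use the following facts from \cite[Chapter III]{brezis}. Let $J$ be a proper lower semicontinuous function on a Hilbert space $\mc X$, and suppose that $J+\frac\omega2\norm{\cdot}_{\mc X}^2$ is convex. Each point of the domain of $J$ is the initial value of a unique $U\in H^1_{\rm loc}([0,\infty);\mc X)$ satisfying $-\dot U\in\p J(U)$. The function $J(U)$ is locally absolutely continuous with derivative $-\|\dot U\|_{\mc X}^2$, and $\|\dot U(t)\|_{\mc X}\le e^{\omega(t-s)}\|\dot U(s)\|_{\mc X}$ for a.e.\ $s<t$.

\begin{proof}[Proof of Proposition \ref{prop:wp}]
Let $\mc V$ be the Hilbert space of pairs $(v,\eta)\in V\times L^2(\lambda^{-1}d\mu;H)$ such that $v-\eta\in L^2(d\mu;H)$. Let $\mc X$ be its completion in the norm $(\nu\abs v^2+\int\abs{\eta_\lambda}^2\lambda^{-1}d\mu)^{1/2}$. If $\nu=0$, then $\mu$ has infinite mass, so $\eta$ determines $v$ and this is still a norm. Define
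\[
J(v,\eta)=E(u_0+v)+\frac12\int\abs{v-\eta_\lambda}^2d\mu
\]
on $\mc V$, and set $J=\infty$ elsewhere. We have
\[
L\abs v^2\le\frac12\int\abs{v-\eta_\lambda}^2d\mu+C\norm{(v,\eta)}_{\mc X}^2\,.
\]
This is clear for $\nu>0$. For $\nu=0$, average $\abs v^2\le2\abs{v-\eta_\lambda}^2+2\abs{\eta_\lambda}^2$ over a compact interval of $\mu$-mass at least $4L$. By \eqref{eq:garding}, $J+\frac\omega2\norm\cdot_{\mc X}^2$ is thus strongly convex and continuous on $\mc V$ for large $\omega$. It is therefore convex and lower semicontinuous on $\mc X$.

Let $U=(v,\eta)$ be the flow starting from $0$. Since $U$ is continuous in $\mc X$ and $J(U)$ is continuous, strong convexity shows that $U$ is continuous in $\mc V$. Set $u=u_0+v$ and $\xi_\lambda=u_0+\eta_\lambda$. Testing with variations of $\eta$ alone gives the second equation in \eqref{eq:system}. Testing with $(\phi,\phi\,{\bf 1}_{\lambda>1})$ for $\phi\in V$ then gives the first. Integration in time shows that $u$ is a solution. The remaining assertions follow from $J(U)=\mc E$ and $\|\dot U\|_{\mc X}^2=D_0$.

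For uniqueness, let $w$ be the difference of two solutions and let $Y=\nu w+k*w$. By \eqref{eq:garding}, $\langle\dot Y,w\rangle\le L\abs w^2$. On the other hand, for $s,T>0$,
\[
\int_0^Te^{-st}\langle\dot Y,w\rangle\,dt\ge\frac12\bigg(\nu s+\int\frac s{s+\lambda}\,d\mu\bigg)\int_0^Te^{-st}\abs w^2dt\,.
\]
To see this, extend $w$ by zero to $t<0$ and convolve with a mollifier supported in $(0,\epsilon)$. This reduces us to smooth $w$ with $w(0)=0$. For $\eta_\lambda=\lambda e^{-\lambda\cdot}*w$, we then use $(w-\eta_\lambda,w)_H\ge\frac12(\abs w^2-\abs{\eta_\lambda}^2)$ and $\abs{\eta_\lambda}^2\le\lambda e^{-\lambda\cdot}*\abs w^2$. The factor in parentheses tends to infinity with $s$, so $w=0$.
\end{proof}

\end{document}
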